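\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T^2}
\newcommand{\D}{\mathbb D}
\newcommand{\ov}{\overline}

\title[Bounded deviations for irrational rotation segments]{A short proof of bounded deviations\\ for rotation segments of irrational slope}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Salom\~ao and Tal proved that a torus homeomorphism whose rotation set is a segment of irrational slope with an endpoint at the origin has uniformly bounded deviations perpendicular to the segment. We give a short proof. It uses one Brouwer line, elementary hyperbolic geometry and an intersection count. It needs no transverse trajectories and no horseshoe theorem.
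\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be a homeomorphism of $\T=\R^2/\Z^2$ isotopic to the identity, and let $F$ be a lift of $f$ to $\R^2$. The rotation set $\rho(F)$ consists of all limits of sequences $(F^{n_k}z_k-z_k)/n_k$ with $z_k\in\R^2$ and $n_k\to+\infty$.

\begin{theorem}[Salom\~ao--Tal {\cite[Theorem A]{ST}}]
Suppose that $\rho(F)=\{t\rho_0:0\le t\le1\}$, where $\rho_0\neq0$ has irrational slope. Then
\[
\sup\big\{|\langle F^nz-z,\rho_0^\perp\rangle| : z\in\R^2,\ n\in\Z\big\}<\infty .
\]
\end{theorem}

\subsection*{Previous work}
The analogue for segments of rational slope containing rational points is due to D\'avalos \cite{Da}; see also \cite{GKT}. The proof in \cite{ST} starts from the general results (A)--(C) of Section~\ref{s:setup}. It also uses Le Calvez and Tal's theory of transverse trajectories and their proposition on returns with prescribed sign \cite{LT1}, their horseshoe theorem and their description of trajectories without self-intersection \cite{LT2}, and the theory of essential points \cite{KT}. From there it takes about twenty lemmas, mostly on the relative position in $\R^2$ of a trajectory, its translates and a singular foliation. Guih\'eneuf and Tal \cite{GT} have carried this strategy to higher genus, again relying on \cite{LT1,LT2}. I know of no other proof.

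\subsection*{What is new}
We prove the full theorem from (A)--(C) and standard facts on hyperbolic surfaces. None of the other results just listed is quoted, and no periodic orbit is constructed.

The simplification comes from working on the circle at infinity of the torus with a set of fixed points removed. There, the Brouwer half-planes met by a typical orbit shrink to the two ends of a geodesic $\gamma$ (Section~\ref{s:geodesic}). No orbit travels between half-planes on opposite sides of $\gamma$, because such a crossing could be repeated and would produce linear drift (Section~\ref{s:crossing}). The deviation of a returning orbit is an asymptotic intersection number with $\gamma$. Only boundary terms can contribute to this number, so it is bounded (Section~\ref{s:count}).

Several ideas are borrowed. Comparing all orbits with a typical one, and reducing to orbits that return near it, come from \cite{ST}; the net used in Section~\ref{s:end} goes back to \cite{KT}. Lemma~\ref{l:switch} is the fundamental forcing proposition of \cite{LT1}, in a form that takes a few lines to prove. Geodesics are attached to typical orbits on closed hyperbolic surfaces in \cite{GGL}, and Proposition~\ref{p:nocross} has a counterpart for transverse trajectories in \cite{GT}.

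\section{Tools and set-up}\label{s:setup}

We quote three dynamical results, all of which are also used in \cite{ST}.

\begin{itemize}
\item[(A)] Every extreme point of $\rho(F)$ equals $\int(F-\mathrm{id})\,d\mu$ for some ergodic $f$-invariant probability $\mu$ \cite{MZ}. If $0$ is an extreme point, then $F$ has a fixed point \cite{Fr}.
\item[(B)] If $f$ is isotopic to the identity relative to a point, then it is so relative to a closed set $S$ containing that point, by an isotopy for which no fixed point outside $S$ has a trajectory contractible in $\T\setminus S$ \cite{BCL}.
\item[(C)] Let a discrete group $\Gamma$ act freely and properly on the plane, preserving orientation. Let $h$ be an orientation-preserving homeomorphism without fixed points that commutes with $\Gamma$. Then the plane has a $\Gamma$-invariant foliation by \emph{Brouwer lines}, that is, properly embedded lines $\phi$ that separate $h^{-1}\phi$ from $h\phi$ \cite{LC}.
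\end{itemize}

Let $\D$ be the Poincar\'e disc. Closures of its subsets are taken in the closed disc $\ov\D$. A connected orientable surface with non-abelian fundamental group is homeomorphic to $\D/\Gamma$ for a torsion-free Fuchsian group $\Gamma$ with limit set $\partial\D$. (Glue it from hyperbolic pairs of pants, with cusps and cuffs of length one; see \cite{ALPSS,BS}.) Such a group has the following textbook properties \cite{Be}.

\begin{itemize}
\item[(H1)] The stabilizer of a point of $\partial\D$ is trivial or cyclic.
\item[(H2)] The pairs of fixed points of the hyperbolic elements of any nontrivial normal subgroup are dense in $\partial\D\times\partial\D$.
\item[(H3)] If $o\in\D$, $g_io\to\xi\in\partial\D$ and $g_i^{-1}o\to\eta\in\partial\D$, then $g_i\to\xi$ uniformly on compact subsets of $\ov\D\setminus\{\eta\}$.
\end{itemize}

A \emph{ray landing at} $\xi\in\partial\D$ is a path $[0,\infty)\to\D$ converging to $\xi$. Joining two rays and applying the Jordan curve theorem gives:
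\begin{itemize}
\item[(J)] If a connected open subset of $\D$ contains rays landing at distinct points $\xi,\xi'$, then it meets every connected subset of $\D$ whose closure meets both arcs of $\partial\D\setminus\{\xi,\xi'\}$.
\end{itemize}

\subsection*{A typical orbit}
Put $\ell(v)=\langle v,\rho_0^\perp\rangle=\det(\rho_0,v)$. This form vanishes on $\rho(F)$, so
\begin{equation}\label{e:sub}
\sup_z|\ell(F^nz-z)|=o(n)\qquad(n\to+\infty).
\end{equation}
By (A), Birkhoff's theorem and Poincar\'e recurrence, there are a point $x\in\R^2$, an increasing sequence of integers $(n_i)_{i\in\Z}$ and vectors $w_i\in\Z^2$ such that
\[
F^{n_i}x-w_i\to x\quad\text{and}\quad w_i/n_i\to\rho_0\qquad(|i|\to\infty).
\]
Since the slope is irrational, for every nonzero $v\in\Z^2$ we have
\begin{equation}\label{e:irr}
\ell(v)\ne0\quad\text{and}\quad|\det(v,w_i)|\to\infty\qquad(|i|\to\infty).
\end{equation}

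\subsection*{The cover}
By (A), $F$ has a fixed point $p$. Composing with translations, we can make an isotopy from the identity to $f$ fix the projection of $p$. Apply (B). The resulting isotopy lifts to an isotopy $(F_t)$ from the identity to $F$, because it fixes $p$. All lifts of points of $S$ are fixed by $F$, so $x$ projects into a component $M$ of $\T\setminus S$. The isotopy preserves $M$.

The group $\pi_1(M)$ is free, since $M$ is noncompact. Its image in $\pi_1(\T)=\Z^2$ contains $w_i$ for large $i$, so it has rank two by \eqref{e:irr}. Hence $\pi_1(M)$ is non-abelian, and we write $M=\D/\Gamma$ as above. Lift the isotopy to an isotopy $(h_t)$ of $\D$ starting at the identity. It commutes with $\Gamma$, and $h=h_1$ has no fixed point by (B). The map $\D\to M\subset\T$ lifts to a local homeomorphism $q:\D\to\R^2$ with
\[
q\circ h_t=F_t\circ q,\qquad q(gz)=q(z)+[g],
\]
where $g\mapsto[g]$ is the natural homomorphism $\Gamma\to\Z^2$. We normalize so that $q(o)=x$, where $o$ is the centre of $\D$.

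A \emph{cap} is the closure of a hyperbolic half-plane. A \emph{wall} is the axis of a hyperbolic element $g$ with $[g]=0$. The map $q$ is periodic, hence bounded, on each wall. By (H2), every point of $\partial\D$ has arbitrarily small neighbourhoods that are caps bounded by walls.

\subsection*{The Brouwer line}
By (C) there is a Brouwer line $\phi$ through $o$ that is equal to or disjoint from each of its $\Gamma$-translates. We make no other use of the foliation. Name the two open sides of $\phi$ so that
\[
h^{-1}(R\cup\phi)\subset R,\qquad h(L\cup\phi)\subset L .
\]
Then $U=hR\cap h^{-1}L$ is an open neighbourhood of $o$. By recurrence there are $g_i\in\Gamma$ with
\[
o_i:=g_i^{-1}h^{n_i}o\to o\qquad(|i|\to\infty).
\]
After discarding terms and reindexing, we may assume that $n_0=0$ and $g_0=1$, and that $n_{i+1}\ge n_i+2$, $o_i\in U$ and $[g_i]=w_i$ for all $i$.

\section{The geodesic of the typical orbit}\label{s:geodesic}

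\begin{lemma}\label{l:order}
Let $g,g'\in\Gamma$. If $z\in gU$ and $h^nz\in g'U$ with $n\ge2$, then $g\phi\cap g'\phi=\emptyset$, $gR\subset g'R$ and $g'L\subset gL$.
\end{lemma}

\begin{proof}
We have $h^{-1}z\in gR\cap g'R$, $hz\in gL\cap g'R$ and $h^{n+1}z\in gL\cap g'L$. So the lines $g\phi$ and $g'\phi$ are distinct, hence disjoint. They cut $\D$ into only three regions, so $gR\cap g'L=\emptyset$.
\end{proof}

The orbit of $o$ visits $g_iU$ at time $n_i$. Thus $g_iR$ increases and $g_iL$ decreases with $i$. In particular $g_1L\subset L$ and $g_1\neq1$. Join a point $z\in L$ to $g_1z$ inside $L$, and concatenate the images of this path under the powers $g_1^k$, $k\ge0$. This gives a ray in $L$ landing at a fixed point $e^+$ of $g_1$. Likewise, using $g_1^{-1}R\subset R$, we get a ray in $R$ landing at a point $e^-$.

\begin{lemma}\label{l:two}
The set $E=\ov R\cap\ov L\cap\partial\D$ has at most two points.
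\end{lemma}

\begin{proof}
Let $I$ be an open arc of $\partial\D$. By (H2), a high power $g$ of a suitable hyperbolic element sends both $e^+$ and $e^-$ into $I$. One of the sets $gR$, $gL$ misses $\phi$, and so lies in $R$ or in $L$. Hence some ray in $R$ or in $L$ lands in $I$.

Three points of $E$ would cut the circle into three arcs. Two of these would receive rays from the same side, say $L$. By (J), $L$ would meet $R$.
\end{proof}

We also note that
\begin{equation}\label{e:finite}
\text{for each $\xi\in\partial\D$, the sequence $(g_i^{-1}\xi)_{i\in\Z}$ takes each value only finitely often.}
\end{equation}
Otherwise, by (H1), infinitely many $g_i$ would lie in one coset of a cyclic group. The corresponding $w_i$ would lie on a line of rational direction, contrary to \eqref{e:irr}.

\begin{lemma}\label{l:ends}
There are points $\gamma^+\in\partial\D\setminus\ov R$ and $\gamma^-\in\partial\D\setminus\ov L$ such that, as $i\to+\infty$:
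\begin{itemize}
\item[(a)] the sets $g_i\ov L$ decrease to $\{\gamma^+\}$, and the sets $g_{-i}\ov R$ decrease to $\{\gamma^-\}$;
\item[(b)] $g_i^{-1}\to\gamma^-$ uniformly on compact subsets of $\ov\D\setminus\{\gamma^+\}$, and $g_i^{-1}\gamma^+\to\gamma^+$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $K^+=\bigcap_i g_i\ov L$ and $K^-=\bigcap_i g_i\ov R$. Suppose $\xi\in K^+\cap\ov R$. Then $g_i^{-1}\xi\in\ov R\cap\ov L=\phi\cup E$ for all $i\ge0$. Since $\phi\cap g_1\phi=\emptyset$, the point $\xi$ lies on $\partial\D$, and Lemma~\ref{l:two} contradicts \eqref{e:finite}. So $K^+\cap\ov R=\emptyset$. Symmetrically, $K^-\cap\ov L=\emptyset$.

Fix $j>0$. Since $o_i\to o$, for large $i$ the orbit of $o_i$ visits $g_{\pm j}U$ at the times $n_{\pm j}$. It also visits $g_i^{-1}g_kU$ at time $n_k-n_i$, for every $k$. Lemma~\ref{l:order}, used with $k=0$ and then with $k$ large, gives
\begin{equation}\label{e:incl}
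g_i^{-1}\ov R\subset g_{-j}\ov R\quad\text{and}\quad g_i^{-1}K^+\subset g_j\ov L\qquad\text{for all large }i.
\end{equation}
As $o\in\ov R$, the sequence $g_i^{-1}o$ accumulates only in $K^-$, which misses $\ov L$. The $g_i$ leave every finite subset of $\Gamma$. So (H3), applied to a subsequence, shows that the nested sets $g_i\ov L$ shrink to a single point $\gamma^+\in\partial\D$. Reversing time gives the other half of (a).

Now $g_io\to\gamma^+$ and $g_i^{-1}o\to\gamma^-$. So (b) follows from (H3) and the second inclusion in \eqref{e:incl}.
\end{proof}

Since $\gamma^+\in\ov L$, the two points are distinct. Let $\gamma$ be the geodesic from $\gamma^-$ to $\gamma^+$. By (b), the endpoints of $g_i^{-1}\gamma$ converge to those of $\gamma$ as $i\to+\infty$.

\section{No orbit crosses the geodesic}\label{s:crossing}

Call the $\Gamma$-translates of $R$ \emph{sources} and those of $L$ \emph{targets}. For a source $R_1$ and a target $L_1$, define the travel time
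\[
\tau(R_1,L_1)=\inf\{n\ge0: h^nR_1\cap L_1\ne\emptyset\}\in[0,\infty].
\]
It satisfies $\tau(gR_1,gL_1)=\tau(R_1,L_1)$. We say that subsets $X_1,\dots,X_k$ of $\ov\D$ are \emph{in cyclic order} if their closures are pairwise disjoint and meet $\partial\D$ inside $k$ disjoint arcs that occur in this order, for one of the two orientations of the circle.

\begin{lemma}[Switching]\label{l:switch}
If $R_1,R_2$ are sources, $L_1,L_2$ are targets, and $R_1,R_2,L_1,L_2$ are in cyclic order, then $\tau(R_1,L_2)\le\tau(R_1,L_1)+\tau(R_2,L_2)$.
\end{lemma}

\begin{proof}
We may assume that $n=\tau(R_1,L_1)$ and $m=\tau(R_2,L_2)$ are finite. The open sets $h^nR_1\cup L_1$ and $R_2\cup h^{-m}L_2$ are connected, and they contain $R_1\cup L_1$ and $R_2\cup L_2$ respectively. By (J), they meet. The three sets
\[
L_1\cap R_2,\qquad h^nR_1\cap R_2\subset h^n(R_1\cap R_2),\qquad L_1\cap h^{-m}L_2\subset h^{-m}(L_1\cap L_2)
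\]
are empty. So $h^nR_1$ meets $h^{-m}L_2$.
\end{proof}

\begin{proposition}\label{p:nocross}
If $\tau(R_1,L_1)<\infty$, then there is no $g\in\Gamma$ such that $\ov{R_1}$ and $\ov{L_1}$ lie in different components of $\ov\D\setminus g\ov\gamma$.
\end{proposition}

\begin{proof}
Suppose there is. After translating, we may take $g=1$. Choose caps $C^\pm$, neighbourhoods of $\gamma^\pm$, such that $R_1,C^-,L_1,C^+$ are in cyclic order. By Lemma~\ref{l:ends}(b) and \eqref{e:finite}, there are two translates $a\gamma$ and $b\gamma$ that run from the interior of $C^-$ to the interior of $C^+$, with $a\gamma^-\ne b\gamma^-$. Choose disjoint caps $A,B\subset C^-$ that are bounded by walls and are neighbourhoods of $a\gamma^-$ and $b\gamma^-$ respectively. After exchanging the names if necessary,
\begin{equation}\label{e:cyc}
R_1,\ A,\ B,\ L_1,\ C^+\quad\text{are in cyclic order.}
\end{equation}
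The compact set $X=\ov{R_1}\cup A$ misses $b\gamma^+$. By Lemma~\ref{l:ends}(b), we can fix $i$ so large that $T=ag_i^{-1}b^{-1}$ satisfies
\[
TX\subset A,\qquad Tb\gamma^+\in\operatorname{int}C^+,\qquad [T]\ne0 .
\]
By Lemma~\ref{l:ends}(a), we can then fix $j$ so large that $R_2=bg_{-j}R$ and $L_2=bg_jL$ satisfy
\[
R_2\subset B,\qquad L_2\cup TL_2\subset C^+ .
\]
The orbit of $bo$ goes from $R_2$ to $L_2$, so $m=\tau(R_1,L_1)+\tau(R_2,L_2)$ is finite.

Let $R'\subset X$ be any source. By \eqref{e:cyc}, the sets $TR',R_1,TL_2,L_1$ are in cyclic order, and so are $R',R_2,L_1,L_2$. Switching twice gives
\[
\tau(TR',L_1)\le\tau(TR',TL_2)+\tau(R_1,L_1)=\tau(R',L_2)+\tau(R_1,L_1)\le\tau(R',L_1)+m .
\]
Since $TR'\subset X$, we can iterate, and we obtain $\tau(T^{k+1}R_1,L_1)\le(k+2)m$ for all $k\geq0$.

Thus some orbit segment of length at most $(k+2)m$ starts in $T^kA\subset A$ and ends outside $A$. Its trajectory under the isotopy meets both $T^kZ$ and $Z$, where $Z$ is the wall bounding $A$. The set $q(Z)$ is bounded, and the paths $t\mapsto F_t(z)$, $0\le t\le 1$, have uniformly bounded diameter. So two points of the corresponding $F$-orbit segment differ by $k[T]+O(1)$. By \eqref{e:sub}, $k\,\ell([T])=o(k)$. Hence $\ell([T])=0$, which contradicts \eqref{e:irr}.
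\end{proof}

\section{Returning orbits have bounded deviation}\label{s:count}

\begin{proposition}\label{p:returns}
There is an open disc $W$ centred at $x$ such that $\ell$ is bounded on
\[
\{w\in\Z^2: F^nW\cap(W+w)\ne\emptyset\text{ for some }n\in\Z\}.
\]
\end{proposition}

\begin{proof}
By Lemma~\ref{l:ends}, fix $j>0$ and $\varepsilon>0$ such that the Euclidean distances from $g_j\ov L$ to $\ov R$ and from $g_{-j}\ov R$ to $\ov L$ both exceed $\varepsilon$. Cover $\partial\D$ by the interiors of finitely many small caps bounded by walls. Removing these interiors from $\ov\D$ leaves a compact convex polygon $\Pi\subset\D$. If the caps are small enough, $\Pi$ contains so large a ball about $o$ that every geodesic missing $\Pi$ cuts off from $o$ a cap of Euclidean diameter less than $\varepsilon$.

Choose a neighbourhood $V\subset U$ of $o$ with $h^{n_{\pm j}}V\subset g_{\pm j}U$, and a disc $W\subset q(V)$ centred at $x$. Suppose that $F^nW$ meets $W+w$. We may replace $(n,w)$ by $(-n,-w)$, and bounded $n$ gives bounded $w$. So assume that $n\ge\max(n_j,-n_{-j})+2$. There are $z\in V$ and $u\in\Gamma$ with $h^nz\in uV$ and $[u]=w$. Let $J$ be the geodesic segment from $o$ to $uo$.

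\smallskip
\emph{Step 1: every translate of $\gamma$ that meets $J$ meets $\Pi\cup u\Pi$.}
The orbit of $z$ visits $U$, $g_jU$, $ug_{-j}U$, $uU$ at the times $0$, $n_j$, $n+n_{-j}$, $n$. Hence $\tau(R,uL)<\infty$, and Lemma~\ref{l:order} gives $uL\subset g_jL$ and $R\subset ug_{-j}R$. In particular
\[
uo\in g_j\ov L,\qquad u^{-1}o\in g_{-j}\ov R .
\]
Let $\lambda$ be a geodesic that meets $J$ and misses $\Pi\cup u\Pi$. It separates $o$ from $uo$. The cap that it cuts off from $o$ contains $uo$ and has diameter less than $\varepsilon$, so it misses $\ov R$. Thus $\ov R$ lies strictly on the same side of $\lambda$ as $o$. The same argument for $u^{-1}\lambda$ shows that $u\ov L$ lies strictly on the same side as $uo$. By Proposition~\ref{p:nocross}, $\lambda$ is not a translate of $\gamma$.

\smallskip
For $i>0$, let $P_i$ be the path that goes from $o$ perpendicularly to $\gamma$, then along a segment $\sigma_i$ of $\gamma$, then perpendicularly to $g_io$. Its two outer legs have bounded length, because $g_i^{-1}\gamma\to\gamma$. Put
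\[
\kappa_i=\#\{g\in\Gamma: g\Pi\cap\sigma_i\ne\emptyset\}.
\]
These objects do not depend on $u$.

\smallskip
\emph{Step 2: there is a constant $C$ with $\kappa_i\le Cn_i$ for all $i>0$.}
Let $\mathcal Z$ be the family of all translates of the walls used to define $\Pi$. It consists of the lifts of finitely many closed geodesics. So it is locally finite, and its union is $\Gamma Q$ for a compact set $Q\subset\D$. The paths $t\mapsto h_t(y)$, $0\le t\le 1$, that meet $Q$ all lie in the compact set $\bigcup_{s,t}h_sh_t^{-1}Q$. By equivariance, the number of members of $\mathcal Z$ met by such a path is bounded uniformly in $y\in\D$.

Join the endpoints of $\sigma_i$ by the trajectory from $o$ to $h^{n_i}o=g_io_i$, together with two segments of bounded length near $o$ and $g_io$. This path meets $O(n_i)$ members of $\mathcal Z$. So does $\sigma_i$, since a geodesic meeting a geodesic segment meets every path with the same endpoints. If $g\Pi$ meets $\sigma_i$, the first point of $\sigma_i$ in $g\Pi$ is either the initial point of $\sigma_i$ or a transverse intersection with a member of $\mathcal Z$. There are $O(n_i)$ such points, and each lies in at most $\#\{g:g\Pi\cap\Pi\ne\emptyset\}<\infty$ translates of $\Pi$. This proves Step 2.

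\smallskip
\emph{Step 3: the intersection count.}
The paths $P_i$ and $J$ project to loops in $M\subset\T$ with homology classes $w_i$ and $w$. Up to sign, their algebraic intersection number is $\det(w_i,w)$. Their intersections correspond to intersections of $P_i$ with the segments $gJ$, $g\in\Gamma$. To put the loops in general position, replace $J$ by the segment from $o'$ to $uo'$, for a generic $o'$ close to $o$. Each translate then meets each leg of $P_i$ at most once, and only if it met that leg before.

Let $Y\supset J$ be the convex hull of $\Pi\cup u\Pi$. The number of $g$ for which $gY$ meets an outer leg of $P_i$ is bounded independently of $i$. Take any other $g$ such that $gJ$ meets $P_i$. The segment $\gamma\cap gY$ meets $\sigma_i$ and misses its endpoints, so it lies in $\sigma_i$. By Step 1, $\sigma_i$ meets $g\Pi$ or $gu\Pi$. There are at most $2\kappa_i$ such $g$. Therefore
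\[
|\det(w_i,w)|\le2Cn_i+C_u,
\]
where $C_u$ does not depend on $i$. Divide by $n_i$ and let $i\to\infty$ to obtain $|\ell(w)|\le2C$.
\end{proof}

\section{Proof of the theorem}\label{s:end}

Take $W$ from Proposition~\ref{p:returns}. Let $\Omega$ be the component containing $W$ of the open set $\bigcup_{n\in\Z}F^nW+\Z^2$. Both $F$ and the integer translations permute the components of this set. We first find periodic paths in $\Omega$ in two independent directions.

For large $i$ we have $F^{n_i}\Omega=\Omega+w_i$. Hence $\Omega+n_jw_i=F^{n_in_j}\Omega=\Omega+n_iw_j$ for large $i,j$. By \eqref{e:irr} we can choose $i,j$ so that $v=n_jw_i-n_iw_j\ne0$. Since $\Omega+v=\Omega$, there is a path $c:\R\to\Omega$ with $c(t+1)=c(t)+v$. It lies in a strip parallel to $v$ and separates the two sides of that strip. In particular it separates two fixed points $p_1,p_2\in p+\Z^2$.

For large $k$, the path $F^{n_k}c$ lies in $\Omega+w_k$ and also separates $p_1$ from $p_2$. So $\Omega$ meets the segment $[p_1,p_2]-w_k$. By \eqref{e:irr}, $\det(v,\cdot)$ is unbounded on $\Omega$. Being connected, $\Omega$ meets $c+v'$ for some $v'\in\Z^2$ not parallel to $v$. Thus $\Omega+v'=\Omega$, and $\Omega$ contains a $v'$-periodic path $c'$.

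Consider the closed net $N=(c\cup c')+\Z^2$. A connected set missing $N$ has uniformly bounded width transverse to both $v$ and $v'$, so its diameter is at most a constant $d$. By compactness, $N\subset\bigcup_{|s|\le r}F^sW+\Z^2$ for some $r$. We now bound $|\ell(F^nz-z)|$, uniformly in $z$ and $n$, in three successive cases.

\emph{Case 1: $z$ and $F^nz$ lie in $N$.} Write $z=F^sy+w$ and $F^nz=F^{s'}y'+w'$, with $y,y'\in W$, $|s|,|s'|\le r$ and $w,w'\in\Z^2$. Then $F^{n+s-s'}y=y'+w'-w$, so Proposition~\ref{p:returns} bounds $\ell(w'-w)$. This suffices, since $F^nz-z=w'-w+O(1)$.

\emph{Case 2: $z$ lies in $N$.} Fix an integer $m>d$. A path in $N$ of uniformly bounded diameter joins $z$ to $z+mv$ or to $z+mv'$. Its image under $F^n$ has diameter greater than $d$, so it meets $N$. The first point $F^nz'$ at which it does so is within distance $d$ of $F^nz$. Since $|z-z'|$ is bounded, Case 1 applied to $z'$ gives the bound for $z$.

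\emph{Case 3: $z$ lies in a component $\Delta$ of $\R^2\setminus N$.} The map $\ell\circ F^n$ is open, so it attains its extrema over the closure of $\Delta$ on $\partial\Delta\subset N$. Since $\operatorname{diam}\Delta\le d$, Case 2 gives the bound for $z$. \qed

\begin{remark}
We used that $0$ is an endpoint of $\rho(F)$ only to obtain a fixed point. The proof therefore applies whenever $F$ has a fixed point and $\rho(F)$ is a nondegenerate segment of irrational slope, with $\rho_0$ any nonzero endpoint. Applied to a suitable $F^k-w$, it gives bounded perpendicular deviations for every $f$ that has a periodic point and such a rotation segment. Together with \cite{Da} for rational slopes, this recovers \cite[Corollary B]{ST}, without the theorem of \cite{LT1} that the rational point must be an endpoint.
\end{remark}

\end{document}
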